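\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ideal}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A sparse and a low-degree curve, without Puiseux series]{Intersection multiplicity of a sparse curve and a low-degree curve, without Puiseux series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Koiran and Skomra proved that a plane curve of degree $d$ and a plane curve defined by $t$ monomials meet with multiplicity at most $\frac52 d^2t^2$ at every isolated intersection point off the coordinate axes. We give a short algebraic proof, which yields the bound $\frac12 d(d+1)t(t-1)$. The local ideal of the intersection is stable under an explicit derivation, so it contains a Wronskian of monomials, and B\'ezout's theorem finishes the argument. No series or valuations are used, and singular points need no special treatment.
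\end{abstract}

\maketitle

\section{Introduction}

Fix a polynomial $F \in \C[x,y]$ of degree $d \ge 1$ and a polynomial $G \in \C[x,y]$ of arbitrary degree with $t \ge 1$ monomials. Koiran and Skomra~\cite[Theorem~1.1]{KS20} showed that an isolated solution of
\begin{equation}\label{eq:system}
F(x,y) = G(x,y) = 0
\end{equation}
has multiplicity at most $\frac52 d^2t^2$, provided that neither of its coordinates vanishes. The purpose of this note is to give a simpler proof. We obtain their result in the following slightly sharper form.

\begin{theorem}\label{th:main}
At every isolated solution $p = (a,b) \in (\C \setminus \{0\})^2$ of system~\eqref{eq:system}, the intersection multiplicity satisfies
\[
I_p(F,G) \le d(d+1)\binom{t}{2} \, .
\]
In particular, $I_p(F,G) < d^2t^2 < \frac52 d^2t^2$.
\end{theorem}

\begin{example}\label{ex:tangent}
The line $x+y-2 = 0$ is tangent to the hyperbola $xy-1 = 0$ at $(1,1)$. Hence, the bound is attained for $d=1$ and $t=2$.
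\end{example}

For general sparse systems, Gabrielov~\cite{Gab95} gave a multiplicity bound that is exponential in the square of the number of monomials. Polynomial bounds were later found by Bihan, Dickenstein, and Forsg{\aa}rd~\cite{BDF25} under a nondegeneracy hypothesis, and by Mousseau~\cite{Mou26} when $F$ is a trinomial. Mousseau's bound is $(t-1)(t+2)/2$, which is better than ours for $d = 1$ and $t \ge 3$. Neither result covers arbitrary systems of the form~\eqref{eq:system}.

The proof in~\cite{KS20} estimates the order of vanishing of a sum by means of a Wronskian, as in~\cite{VvdP75}, and removes the large exponents from this Wronskian, as in~\cite{KPT15,Gre16}. It does so on each Puiseux branch of the curve $F=0$. This requires a formula for $I_p(F,G)$ in terms of branches, Newton polygons and Haj\'os' lemma to control a correction term in that formula, and two lemmas on higher derivatives of powers and of implicit functions.

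Another route goes through the inequality of Brownawell--Masser~\cite{BM86} and Voloch~\cite{Vol85} on sums of $S$-units. For irreducible $F$, one can apply the version in~\cite[Proposition~1]{Zan08} to the function field of the curve, with $S$ consisting of the at most $4d$ places above $p$, the axes, and the line at infinity. This leads to the same bound as Theorem~\ref{th:main}, so our contribution is the proof rather than the constant. That route also needs a Wronskian estimate and the branch formula, together with the degree of a canonical divisor and the genus bound for plane curves.

The proof below works directly with the ideal that defines $I_p(F,G)$. The only facts about curves that it takes for granted are the basic ones listed in Proposition~\ref{pr:basic}.

\subsection{Outline of the proof}

Suppose that $F$ is irreducible, and let $\ell$ be a polynomial of degree one that vanishes at $p$. Denoting partial derivatives by subscripts, we consider the derivation
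\begin{equation}\label{eq:D}
DH \coloneqq \ell \, xy \, (F_x H_y - F_y H_x) \, .
\end{equation}
Each of its three factors has one task. The Jacobian gives $DF = 0$. The factor $\ell$ puts $DG$ in the local ideal $\ideal{F,G}$, which is therefore stable under $D$ and contains a Wronskian of monomials of $G$. The factor $xy$ makes every monomial divide its own derivatives. Hence, this Wronskian is a monomial times a polynomial $Q$ of low degree. We get $Q \in \ideal{F,G}$, so that $I_p(F,G) \le I_p(F,Q) \le d \deg Q$.

From~\cite{KS20} we keep the reduction to irreducible $F$ and the idea of applying B\'ezout's theorem to the low-degree factor of a Wronskian. Differentiating along a curve by means of a Jacobian is a standard device in fewnomial theory (see, e.g.,~\cite{Gab95}), and when $F=0$ is a line, the operator $D/\ell$ is the toric operator of~\cite{Mou26}. The step that we have not seen elsewhere is the use of the stability of $\ideal{F,G}$ in place of all estimates on orders of vanishing.

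Sections~\ref{sec:wron} and~\ref{sec:mult} each contain one classical lemma, with a full proof. Theorem~\ref{th:main} is proven in Section~\ref{sec:proof}.

\section{Derivations and their Wronskians}\label{sec:wron}

\begin{definition}
A \emph{derivation} of a commutative $\C$-algebra is a $\C$-linear map $D$ from this algebra to itself such that $D(fg) = f\,Dg + g\,Df$. The \emph{Wronskian} of elements $f_1, \dots, f_n$ with respect to $D$ is
\[
W(f_1, \dots, f_n) \coloneqq \det \bigl( D^i f_j \bigr)_{0 \le i \le n-1,\ 1 \le j \le n} \, .
\]
\end{definition}

We need the usual criterion for linear independence. The argument is the standard one, cf.~\cite[Chapter~III]{Kap57}.

\begin{lemma}\label{le:wron}
Let $K$ be a field of transcendence degree one over $\C$, and let $D$ be a nonzero derivation of $K$. If $f_1, \dots, f_n \in K$ are linearly independent over $\C$, then $W(f_1, \dots, f_n) \neq 0$.
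\end{lemma}

\begin{proof}
First, $Du = 0$ implies $u \in \C$. Otherwise, every $f \in K$ has a minimal polynomial $P$ over $\C(u)$, and applying $D$ to $P(f) = 0$ gives $P'(f)\,Df = 0$. Since $P'(f) \neq 0$, this would force $D = 0$.

Suppose now that $W(f_1, \dots, f_k) = 0$ with $k$ minimal. Then $k \ge 2$ and $W(f_1, \dots, f_{k-1}) \ne 0$, so there are $u_1, \dots, u_{k-1} \in K$ such that
\[
D^i f_k = \sum_{j<k} u_j D^i f_j \qquad (0 \le i \le k-1) \, .
\]
Applying $D$ to one relation and subtracting the next, we get $\sum_{j<k} (Du_j) D^i f_j = 0$ for $0 \le i \le k-2$. The determinant of this system is nonzero, so $Du_j = 0$ and $u_j \in \C$ for all $j$. The relation with $i=0$ now contradicts the hypothesis.
\end{proof}

\section{Intersection multiplicity}\label{sec:mult}

\begin{definition}
For $p \in \C^2$, let $O_p \subset \C(x,y)$ be the local ring of rational functions defined at $p$. For $F,G \in \C[x,y]$, we write $\ideal{F,G}$ for the ideal that they generate in $O_p$. Their \emph{intersection multiplicity} at $p$ is
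\[
I_p(F,G) \coloneqq \dim_{\C} O_p/\ideal{F,G} \, .
\]
\end{definition}

The following facts can be found in~\cite[Chapters~3 and~5]{Ful69}.

\begin{proposition}\label{pr:basic}
Let $F,G,H \in \C[x,y]$ be nonzero polynomials.
\begin{enumerate}
\item If $p$ is not a common zero of $F$ and $G$, then $I_p(F,G) = 0$. A common zero $p$ is isolated exactly when $I_p(F,G)$ is finite, and exactly when no common factor of $F$ and $G$ vanishes at $p$.
\item $I_p(FH,G) = I_p(F,G) + I_p(H,G)$.
\item \textup{(B\'ezout)} If $F$ and $G$ are coprime, then $I_p(F,G) \le \deg F \cdot \deg G$.
\end{enumerate}
\end{proposition}

The next lemma is the easy half of a theorem of Scheja and Storch~\cite{SS75}, by which the Jacobian generates the annihilator of the maximal ideal of $O_p/\ideal{F,G}$ (see also~\cite[Theorem~7.1]{EU19}). The idea of proving it with divided differences and a trace goes back to Tate~\cite[Appendix]{MR70}. For this half, linear algebra suffices.

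\begin{lemma}\label{le:jac}
Let $p$ be an isolated common zero of $F,G \in \C[x,y]$, and put $J \coloneqq F_xG_y - F_yG_x$. Then $\ell J \in \ideal{F,G}$ for every polynomial $\ell$ that vanishes at $p$.
\end{lemma}

\begin{proof}
The algebra $A \coloneqq O_p/\ideal{F,G}$ is local and finite-dimensional, so its maximal ideal is nilpotent. Hence, $\ell$ is nilpotent in $A$, and every element of $A$ is the class of a polynomial (denominators are inverted by a finite geometric series). Choose $F_1,F_2,G_1,G_2 \in \C[x,y,u,v]$ such that
\begin{equation}\label{eq:diff}
\begin{aligned}
F(x,y) - F(u,v) &= (x-u)F_1 + (y-v)F_2 \, , \\
G(x,y) - G(u,v) &= (x-u)G_1 + (y-v)G_2 \, ,
\end{aligned}
\end{equation}
and expand $\Delta \coloneqq F_1G_2 - F_2G_1$ as a finite sum $\sum_i P_i(x,y) R_i(u,v)$. The substitution $(u,v) = (x,y)$ turns $F_1,F_2,G_1,G_2$ into $F_x,F_y,G_x,G_y$, so $J = \sum_i P_iR_i$.

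Map $\C[x,y,u,v]$ to $A \otimes_{\C} A$ by $P(x,y)R(u,v) \mapsto P \otimes R$. The left-hand sides of~\eqref{eq:diff} go to zero. By Cramer's rule, so do $(x-u)\Delta$ and $(y-v)\Delta$, and hence so does $(H(x,y) - H(u,v))\Delta$ for every polynomial $H$. In other words,
\[
\sum_i P_i \otimes HR_i = \sum_i HP_i \otimes R_i \qquad \text{for all } H \in A \, .
\]
Take any linear form $\lambda \colon A \to \C$ and apply $P \otimes R \mapsto \lambda(R)\,\ell P$ to obtain
\[
\sum_i \lambda(HR_i)\, \ell P_i = \Bigl( \ell \sum_i \lambda(R_i) P_i \Bigr) H \, .
\]
We compare the traces of the two sides, viewed as linear maps of $H \in A$. The right-hand side is multiplication by a nilpotent element, so its trace is $0$. The $i$th term on the left has rank at most one and trace $\lambda(\ell P_iR_i)$. Thus $\lambda(\ell J) = 0$ for every $\lambda$, which means that $\ell J = 0$ in $A$.
\end{proof}

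\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The degrees $d_k$ of the irreducible factors of $F$, listed with repetition, satisfy $\sum_k d_k(d_k+1) \le d(d+1)$. By Proposition~\ref{pr:basic}(1)--(2), we may therefore assume that $F$ is irreducible, vanishes at $p$, and does not divide $G$. Let $K$ be the fraction field of $\C[x,y]/(F)$. It has transcendence degree one over $\C$.

Pick $\ell \in \{x-a,\, y-b\}$ not divisible by $F$, and define $D$ by~\eqref{eq:D}. This is a derivation of $\C[x,y]$ and of $O_p$. Since $DF = 0$, it also induces a derivation of $K$. The polynomials $\ell$, $x$, $y$ are nonzero in $K$ (recall that $ab \neq 0$), and so is one of $F_x$, $F_y$, for reasons of degree. Hence, one of $Dx = -\ell xyF_y$ and $Dy = \ell xyF_x$ is nonzero in $K$.

Among the monomials of $G$, choose a maximal family $m_1, \dots, m_n$ whose images in $K$ are linearly independent over $\C$. Then $n \le t$ and
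\begin{equation}\label{eq:G}
G \equiv c_1m_1 + \dots + c_nm_n \pmod F
\end{equation}
with $c_j \in \C$. As $F$ does not divide $G$, we may assume that $c_1 \neq 0$. By Lemma~\ref{le:wron}, the polynomial $W \coloneqq W(m_1, \dots, m_n)$ is not divisible by $F$.

\smallskip
\noindent\textit{Step I: $W$ belongs to $\ideal{F,G}$.}
We have $DF = 0$, and Lemma~\ref{le:jac} gives $DG \in \ideal{F,G}$. By the Leibniz rule, $D$ maps the ideal $\ideal{F,G}$ into itself. This ideal therefore contains $D^iG$ for every $i$, and hence the determinant $W(G, m_2, \dots, m_n)$. By~\eqref{eq:G}, this determinant is congruent to $c_1W$ modulo $F$. Thus $W \in \ideal{F,G}$.

\smallskip
\noindent\textit{Step II: $W$ is a monomial times a polynomial of low degree.}
For a monomial $m = x^{\alpha}y^{\beta}$ and a polynomial $P$, we have
\[
D(mP) = m \cdot \bigl( \ell\,(\beta xF_x - \alpha yF_y)\,P + DP \bigr) \, ,
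\]
and the second factor has degree at most $\deg P + d + 1$. It follows that $D^i m_j = m_j P_{ij}$ for polynomials $P_{ij}$ of degree at most $i(d+1)$. Setting $Q \coloneqq \det(P_{ij})$, we get
\[
W = m_1 \cdots m_n \, Q \, , \qquad \deg Q \le (d+1)\binom{n}{2} \, .
\]

\smallskip
Since $ab \ne 0$, monomials are invertible in $O_p$. The two steps thus give $\ideal{F,Q} \subseteq \ideal{F,G}$. Moreover, $F$ is irreducible and does not divide $W$, so it is coprime to $Q$. The definition of $I_p$ and B\'ezout's theorem now yield
\[
I_p(F,G) \le I_p(F,Q) \le d \deg Q \le d(d+1)\binom{t}{2} \, . \qedhere
\]
\end{proof}

\begin{example}
Let $F = x+y-2$, $G = xy-1$, and $p = (1,1)$, as in Example~\ref{ex:tangent}. With $\ell = x-1$, $m_1 = 1$, and $m_2 = xy$, we find $Q = (x-1)(x-y)$, which is congruent to $-2G$ modulo $F$. The factor $\ell$ cannot be left out of~\eqref{eq:D}: we would then get $Q = x-y$, and $I_p(F,x-y) = 1 < I_p(F,G)$.
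\end{example}

\end{document}
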